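\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,makecell}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\VV}{\mathbb{V}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\bfrak}{\mathfrak{b}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{im}
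\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Meromorphic Differential Strata up to Genus Seven]{Unirationality of Meromorphic Differential Strata up to Genus Seven}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every component of a stratum of meromorphic differentials is unirational in genus $3$ with at most $5$ poles, in genus $4$ with at most $4$ poles, and in genus $5$ and $6$ with $2$ poles, counted with multiplicity. We find further unirational strata in genus $2$, $5$ and $7$. In genus $2$ with $6$ poles we determine exactly which strata are unirational.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\CC$. Let $g\ge2$, and let $\mu=(\mu_1,\dots,\mu_n)$ and $\nu=(\nu_1,\dots,\nu_r)$ be tuples of positive integers whose sums satisfy $|\mu|-|\nu|=2g-2$ and $|\nu|\ge2$. The meromorphic stratum
$$\PP\Omega_g(\mu,\nu)=\Big\{[C,(p_i),(q_j)]\in\Mcal_{g,n+r}:\ \Ocal_C\Big(\sum\mu_ip_i-\sum\nu_jq_j\Big)\cong\omega_C\Big\}$$
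has dimension $2g-3+n+r$. We write $Z=\sum\mu_ip_i$ and $P=\sum\nu_jq_j$ throughout.

For holomorphic strata, uniruledness in low genus is due to Barros \cite{Bar} and Bud \cite{Bud}, and strata of general type were found by Chen, Costantini and M\"oller \cite{CCM}. The meromorphic case was taken up by Carasca and Robu \cite[Theorem 1.1]{CR}. They prove that all components of $\PP\Omega_g(\mu,\nu)$ are unirational
\begin{itemize}
\item for $g=2$ and $|\nu|\le5$, for $g=3$ and $|\nu|\le4$, and for $g=4$ and $|\nu|=2$;
\item for $g=4$, $|\nu|=3$, $n\le8$, and for $g=5$, $|\nu|=2$, $n\le9$;
\item for $g=2$ and certain signatures with $|\nu|=6,7$.
\end{itemize}

The components were classified by Boissy \cite[Theorem 1.2]{Boi}. Suppose that $g>2$ or $|\nu|>2$. If all $\mu_i$ are even, and either all $\nu_j$ are even or $\nu=(1,1)$, there are two nonhyperelliptic components. They are distinguished by the parity of $h^0((Z-P)/2)$, respectively of $h^0(Z/2)$. In all other cases there is one nonhyperelliptic component. There may also be a hyperelliptic component. It consists of the forms $x^a\,dx/y$ on curves $y^2=f(x)$, and is unirational because the extreme coefficients of $f$ can be taken to be zero or squares. We disregard it from now on.

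Our main result is the following. In the table, $k$ is the total number of odd entries of $\mu$ and $\nu$, and ``always'' means that no further condition is imposed on the signature.

\begin{theorem}\label{main}
Every component of $\PP\Omega_g(\mu,\nu)$ is unirational in the following cases.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
 & $g=2$ & $g=3$ & $g=4$ & $g=5$ & $g=6$ & $g=7$\\ \hline
$|\nu|=2$ & always$^*$ & always$^*$ & always$^*$ & always & always & \makecell{$\mu=(1^{14})$,\\ $\nu=(1,1)$}\\ \hline
$|\nu|=3$ & always$^*$ & always$^*$ & always & $\nu\ne(3)$ & & \\ \hline
$|\nu|=4$ & always$^*$ & always$^*$ & always & & & \\ \hline
$|\nu|=5$ & always$^*$ & always & & & & \\ \hline
$|\nu|=6$ & $k\le8$ & & & & & \\ \hline
$|\nu|=7$ & \makecell{$k\le8$ and\\ some entry is $2$} & & & & & \\ \hline
\end{tabular}
\end{center}
\end{theorem}

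The table contains all the cases of \cite{CR}. We quote from there the starred entries and the case $g=5$, $|\nu|=2$, $n\le9$. Everything else is proved below. In genus $2$ the condition in the row $|\nu|=6$ is also necessary.

\begin{theorem}\label{sharp}
If $|\nu|=6$ and $k>8$, then $\PP\Omega_2(\mu,\nu)$ dominates a positive-dimensional variety of nonnegative Kodaira dimension. Hence for $|\nu|=6$ all components of $\PP\Omega_2(\mu,\nu)$ are unirational if and only if $k\le8$.
\end{theorem}

The map $[C,(p_i),q]\mapsto[C,\Ocal_C(p_1+\dots+p_g-q),q]$ from the even component of $\PP\Omega_g((2^g),(2))$ to the moduli space $\Scal^+_{g;1}$ of pointed even spin curves is dominant. This is used in \cite{CR} for $g=5$, and we can now take $g=6$.

\begin{theorem}
The space $\Scal^+_{6;1}=\Scal_6^+\times_{\Mcal_6}\Mcal_{6,1}$ is unirational.
\end{theorem}

\begin{remark}
By Theorem \ref{sharp}, the entry ``always'' is false for $(g,|\nu|)=(2,6)$. It is false for $g\ge8$ and $|\nu|=2$, because $\Scal_g^+$ then has nonnegative Kodaira dimension \cite{Far,FV12}. It is also false for $g=3$ and $|\nu|\ge7$, because the stratum with simple zeroes and poles dominates $\Mcal_{3,15}$, which is of general type \cite{dP}. We expect it to be false for $(g,|\nu|)=(3,6)$, $(4,5)$, $(5,3)$, $(6,3)$ and $(7,2)$ as well, but we do not prove this.
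\end{remark}

Most of our proofs follow the same steps.

\textbf{(1)} The scheme $Z$, in the canonical embedding, is encoded by an isotropic subspace of a quadratic space that depends only on $\mu$. Such subspaces form rational varieties.

\textbf{(2)} Over the function field of such a variety, we realise $Z$ as the zero scheme of a section $\tau$ of $V\otimes L$, where $V$ is a rank two bundle on a del Pezzo surface.

\textbf{(3)} We parametrise the sections $\sigma$ of $V$ whose zero scheme has type $\nu$. The curve is $\{\sigma\wedge\tau=0\}$ and the differential is $\tau/\sigma$.

\textbf{(4)} A smoothing result shows that this family dominates a component of the stratum.

For reduced self-associated schemes, step (1) is classical \cite{DO,EP}. The idea of moving a curve in a Mukai variety through a fixed canonical divisor is due to Farkas and Verra \cite{FV14}. Sections \ref{g5s2} and \ref{g4s3} refine the constructions of \cite{CR} by using surfaces that are not split over the ground field.

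\section{The Smoothing and Reconstruction Results}

\subsection{Smoothing}

\begin{definition}
A \emph{curve of type} $(\mu,\nu)$ is a reduced connected projective curve $C$ with planar singularities and distinct smooth points $p_i,q_j$, such that $\omega_C$ has a meromorphic section $\omega$ with divisor $Z-P$. A family of such curves over an irreducible base is \emph{complete} if it contains, up to isomorphism, all sufficiently small deformations of type $(\mu,\nu)$ of one of its members.
\end{definition}

\begin{theorem}\label{smoothing}
Every curve of type $(\mu,\nu)$ deforms to a smooth curve of the same type. Hence the base of a complete family dominates a component of $\PP\Omega_g(\mu,\nu)$.
\end{theorem}

\begin{proof}
Let $\Delta$ be the base of a versal deformation of the pointed curve. It is smooth, and it submerses onto the product $\Delta_{\rm loc}$ of the versal deformation spaces of the singularities. The line bundle $\omega_C(P-Z)$ defines a germ $\Delta\to H^1(\Ocal_C)$ whose zero locus parametrises the deformations of type $(\mu,\nu)$. It suffices to show that $\Delta\to H^1(\Ocal_C)\times\Delta_{\rm loc}$ is a submersion.

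Take a disc with coordinate $z$ around an unmarked smooth point, and reglue it to first order along $v=z^{-1}\partial_z$. This deformation is trivial at the singularities, and it changes $\omega$ by the factor $1+\varepsilon\,d(\iota_v\omega)/\omega$. Its image in $H^1(\Ocal_C)$ therefore pairs with $\alpha\in H^0(\omega_C)$ to $\pm\Res\big(\iota_v\omega\cdot d(\alpha/\omega)\big)$. This is a nonzero multiple of the derivative of $\alpha/\omega$ at $z=0$. If $\alpha$ annihilates all these classes, then the regular function $\alpha/\omega$ on the connected reduced curve $C\setminus Z$ is constant. Since $\omega$ has a pole, $\alpha=0$. So these classes span $H^1(\Ocal_C)$.
\end{proof}

\subsection{Rank two bundles}
Let $D$ be a curve on a smooth surface $S$ and $N$ a line bundle on $S$. Let $\omega$ be a meromorphic section of $N|_D$ whose divisor $Z-P$ lies in the smooth locus. The exact sequence
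\begin{equation}\label{elm}
0\longrightarrow V^*\otimes N^{-1}\xrightarrow{(\tau,\sigma)}\Ocal_S\oplus N^{-1}\xrightarrow{(1,-\omega)}\Ocal_D(P)\longrightarrow0
\end{equation}
defines a rank two bundle $V$ with sections $\sigma\in H^0(V)$ and $\tau\in H^0(V\otimes N)$. Their zero schemes are $P$ and $Z$, we have $D=\{\sigma\wedge\tau=0\}$, and $\tau=\omega\sigma$ on $D$. These properties determine $(V,\sigma,\tau)$.

Now let $(S,L)$ be $(\PP^2,\Ocal(1))$, or $(\PP^1\times\PP^1,\Ocal(1,1))$, or the quintic del Pezzo surface with $L=-K_S$. Put $A_\mu=\prod_i\CC[z_i]/(z_i^{\mu_i})$. A finite scheme with ordered support has \emph{type} $\mu$ if it is isomorphic to $\operatorname{Spec}A_\mu$. Consider triples $(V,\sigma,\tau)$ with $\det V=-K_S$, where $\sigma\in H^0(V)$ and $\tau\in H^0(V\otimes L)$ have zero schemes $P$ and $Z$ of types $\nu$ and $\mu$. We call the triple \emph{admissible} if $Z\cap P=\emptyset$ and
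$$\sigma(p_i)\notin\im d\tau(p_i)\ \text{ whenever }\mu_i>1,\qquad \tau(q_j)\notin\im d\sigma(q_j)\ \text{ whenever }\nu_j>1.$$

\begin{lemma}\label{triples}
For an admissible triple, $C=\{\sigma\wedge\tau=0\}$ is a canonically embedded curve of type $(\mu,\nu)$, of genus $3$, $4$ or $6$ respectively. Every small deformation of $C$ of type $(\mu,\nu)$ comes from a small deformation of the triple.
\end{lemma}

\begin{proof}
Admissibility says that $C$ is smooth along $Z\cup P$. By adjunction $\omega_C=L|_C$, and $\tau/\sigma$ is a section of it with divisor $Z-P$. As $L$ is ample, every component of $C$ meets $Z\cup P$, so $C$ is reduced. For all three surfaces $H^1(T_S)=0$ and $H^2(T_S(-C))=H^0(\Omega_S\otimes L)^*=0$. Hence $H^1(T_S|_C)=0$, and deformations of $C$ lift to $S$. Now apply \eqref{elm} in families.
\end{proof}

\subsection{Isotropic frames}
For $a\in A_\mu$, let $\rho(a)$ be the sum of the coefficients of the $z_i^{\mu_i-1}$. The form $\rho(ab)$ is nondegenerate. Let $\Fcal_d(\mu)$ be the variety of bases of $d$-dimensional isotropic subspaces of $A_\mu$. It is irreducible if $2d<|\mu|$, it has two components if $2d=|\mu|$, and its components are rational.

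A \emph{relation} on a finite scheme $Z\subset\PP^{d-1}$ is a functional on $H^0(\Ocal_Z(2))$ that kills the quadrics and generates the dual $\Ocal_Z$-module. If a frame in $\Fcal_d(\mu)$ embeds $\operatorname{Spec}A_\mu$ in $\PP^{d-1}$, then $\rho$ is a relation. Every nondegenerate scheme of type $\mu$ with a relation arises in this way, because the units of $A_\mu$ are squares.

\begin{remark}\label{parity}
On a canonically embedded curve of type $(\mu,\nu)$, the functional $a\mapsto\Res_Z(a/\omega)$ is a relation. Put $U'=H^0(\omega_C(P/2))$ if $\nu$ is even, and $U'=H^0(\omega_C)$ if $\nu=(1,1)$. By the residue theorem, $U'$ restricts to a maximal isotropic subspace of $A_\mu$. If $\mu$ is even, the ideal of $Z/2$ is also maximal isotropic, and it meets $U'$ in dimension $h^0((Z-P)/2)$, respectively $h^0(Z/2)-1$. So the two families of maximal isotropic subspaces correspond to the two parities.
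\end{remark}

Let $X\subset\PP(\VV)$ be either the spinor tenfold in $\PP^{15}$, with $d=6$, or $G(2,6)\subset\PP^{14}$, with $d=7$. Let $G\subset\mathrm{GL}(\VV)$ be the stabiliser of $X$. The variety $X$ is arithmetically Gorenstein, and a finite section by a $\PP^{d-1}$ has Hilbert function $1,d,2d-1,2d,\dots$. Such a section therefore has a relation, unique up to a scalar.

For general reduced schemes, existence of a presentation as a section of $X$ is due to Petrakiev \cite{Pet}, and uniqueness statements are proved by R\'ios Ortiz \cite{RO}. We need a version for nonreduced schemes.

\begin{theorem}\label{recon}
Let $|\mu|=2d$. Consider the pairs $(a,\iota)$, with $a\in\Fcal_d(\mu)$ and $\iota:\CC^d\hookrightarrow\VV$, such that $\iota\circ a$ maps $\operatorname{Spec}A_\mu$ isomorphically onto $X\cap\PP(\im\iota)$. The projection $(a,\iota)\mapsto a$ has open image, and $G$ acts simply transitively on its nonempty fibres.
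\end{theorem}

\begin{proof}
Let $I$, $R$ and $N$ be the ideal, coordinate ring and normal bundle of $X$. In terms of the tautological bundles, $N(-1)$ and $N^*(2)$ are $\Ucal(1)$ and $\Ucal^*$ on the spinor tenfold, and both are $\Lambda^2\mathcal Q$ on $G(2,6)$. They are irreducible homogeneous bundles, with $H^0(N(-1))=\VV$ and $H^0(N^*(2))=I_2$. By Borel--Weil--Bott, their twists have no intermediate cohomology, their negative twists have no sections, and their graded modules of sections are generated in lowest degree. So $M=\bigoplus_mH^0(N^*(m))$ is a maximal Cohen--Macaulay $R$-module, and $I/I^2\to M$ is surjective with kernel of finite length.

Let $\bar I$ and $\bar R$ be the ideal and coordinate ring of a finite section $X\cap\PP(W)$, where $W=\im\iota$. The ring $\bar R$ has depth one and is a quotient of $R$ by a regular sequence. Since $R$ is Gorenstein, $\mathrm{Ext}^{>0}_R(M,R)=0$. Therefore
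$$\Hom(\bar I,\bar R)=\Hom_R(M,\bar R)=\Big(\bigoplus_mH^0(N(m))\Big)\otimes_R\bar R .$$
This module vanishes in degree $-2$. It is generated by its part of degree $-1$, which is $\VV$ acting by directional derivatives.

In particular $\Hom(W,\VV)\to\Hom(\bar I,\bar R)_0$ is onto, so all small graded deformations of $\bar R$ are obtained by moving $\iota$. Nearby isotropic frames give schemes with the same Hilbert function, by semicontinuity and the presence of a relation. This proves openness.

Suppose that $\iota$ and $\iota'$ lie over the same frame. The two identifications of $\Hom(\bar I,\bar R)_{-1}$ with $\VV$ differ by a linear map $\gamma$ with $\gamma\iota=\iota'$. The ideals $I$ and $\gamma^*I$ agree modulo $(W^\perp)^2$, and both are flat over $\Sym W^\perp$. Their difference at second order lies in $\Hom(\bar I,\bar R)_{-2}\otimes\Sym^2W^\perp=0$. As they are generated by quadrics, they are equal, so $\gamma\in G$. Finally, an element of $G$ that fixes $\iota$ acts trivially on $I_2\cong\bar I_2$, hence on $\Hom(\bar I,\bar R)_{-1}=\VV$.
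\end{proof}

We shall also use the theorem of Enriques and Swinnerton-Dyer \cite{SD} that a smooth quintic del Pezzo surface is rational over its field of definition.

\section{Meromorphic Differential Strata in Genus \texorpdfstring{$7$}{7}}

Let $\mu=(1^{14})$, $\nu=(1,1)$, $H=\CC^6$ and $X=G(2,H)$. Gluing the poles turns a general point of the stratum into a general one-nodal canonical curve of genus $8$, with ordered branches and an ordered general hyperplane section. Such a curve is a linear section of $X$ \cite[Section 3]{FV14}. So it equals $X\cap\PP(W+x)$, where $x=e_1\wedge e_2$ is the node and $W\subset\Lambda^2H$ has dimension $7$.

The spaces $W$ and $\langle e_1,e_2\rangle\wedge H$ span a hyperplane $\varphi\in\Lambda^2H^*$. The tangent line to the first branch meets $\PP(W)$ in a point $w=e_1\wedge a+e_2\wedge b$ with $\varphi(a,b)=0$. The quadruples $(x,\varphi,w,W)$ with these incidences form an irreducible variety, on which $w$ and $\varphi$ generically have rank $4$. In that case $x=\ker\varphi$. If $U\subset H$ is the four-dimensional support of $w$, the conditions on $(w,\varphi)\in\PP(W)\times\PP(W^\perp)$ become
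\begin{equation}\label{conic}
\varphi|_U=0,\qquad(\Lambda^2\varphi)(w)=0\ \text{ in }\Lambda^2(H/U)^*.
\end{equation}

Let $W$ be general and let $Y\subset\PP(W)$ be the Pfaffian cubic fivefold. It is singular exactly at the fourteen points $Z=X\cap\PP(W)$.

\begin{lemma}\label{disc}
Away from the secant lines of $Z$, the equations \eqref{conic} define a conic bundle over $Y$ whose discriminant is a reduced divisor in $|\Ocal_Y(7)|$.
\end{lemma}

\begin{proof}
Off these lines $W\cap\Lambda^2U=\CC w$. The first equation defines the kernel $\mathcal N$ of the surjection $W^\perp\to(\Lambda^2U/w)^*$, which has rank $3$. Since $w\wedge w$ spans $\det U$, we have $\det U=\Ocal(-2)$ and $\det\mathcal N=\Ocal(-5)$. The second equation is a quadratic form on $\mathcal N$ with values in $\Ocal(-1)$, so its discriminant has degree $10-3=7$.

For fixed $w$, this form is the restriction of a form of rank $8$ on the nine-dimensional space $(\Lambda^2U)^\perp$, and the map $W\mapsto\mathcal N_w\in G(3,9)$ is smooth. So the discriminant is reduced on the variety of pairs $(W,w)$, hence also for general $W$.
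\end{proof}

Let $\kk$ be the function field of a component of $\Fcal_7(\mu)$. Twisting by the $G$-torsor of Theorem \ref{recon}, we obtain $\kk$-forms of $X$, $Y$ and the conic bundle, with all points of $Z$ rational. It suffices to show that the total space of the conic bundle is $\kk$-unirational.

\begin{lemma}
The cubic $Y$ is covered by a $\kk$-unirational family of lines that is dense in a component of its Fano scheme.
\end{lemma}

\begin{proof}
Fix $z\in Z$, viewed as a two-dimensional subspace of $H$. The line $\PP(z)$ descends to a conic over $\kk$. For general $a\in\PP(z)$, the intersection $S_a=G(2,H/a)\cap\PP(W/z)$ is a smooth quintic del Pezzo surface. Its points give lines on $Y$ through $z$. The $S_a$ sweep out a nondegenerate threefold $T\subset\PP^5$. The variety $\Sym^2T$ is $\kk$-unirational, since the symmetric square of a conic is $\PP^2$ and a Weil restriction of a rational surface is rational.

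The secants of a nondegenerate threefold fill $\PP^5$. So a general pair of points of $T$ spans with $z$ a plane that meets $Y$ in two lines through $z$ and a third line missing $z$, and these third lines cover $Y$. They form a six-dimensional family. As $Y$ is not a cone, a general one avoids $Z$ and is free. The Fano scheme has dimension six at such a line.
\end{proof}

A general line of this family avoids any given subset of codimension two and is transverse to the discriminant. Over it, Lemma \ref{disc} gives a smooth conic bundle surface with seven singular fibres. By the theorem of Koll\'ar and Mella \cite{KM}, such a surface is unirational over its field of definition. This proves Theorem \ref{main} in genus $7$.

\section{Meromorphic Differential Strata in Genus \texorpdfstring{$6$}{6}}

Here $|\mu|=12$ and $X$ is the spinor tenfold. We recall its geometry from \cite{Muk,Kuz}. Write $\VV=\CC\oplus\Lambda^2H\oplus\Lambda^4H$ with $H=\CC^5$, and identify $\Lambda^4H$ with $H^*$. The variety $X$ and its dual $X^\vee\subset\PP(\VV^*)$ parametrise the two families of maximal isotropic subspaces $U_x,U_y\subset H\oplus H^*$.

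\textbf{(a)} A hyperplane $y\in X^\vee$ is tangent to $X$ along $\PP^4_y=\{x:\dim U_x\cap U_y=4\}$, and symmetrically. If $y$ is the projection to $\CC$, then $U_y=H$, $\PP^4_y=\PP(H^*)$, and
$$X\cap y=\{(A,\xi)\in\PP(\Lambda^2H\oplus H^*):A\wedge A=0,\ \iota_\xi A=0\}.$$
The embedded tangent space of $X^\vee$ at $y$ is the annihilator of $\Lambda^4H$. It meets $X^\vee$ in the cone over $G(2,H^*)$.

\textbf{(b)} For an isotropic vector $v\neq0$, the kernel $\VV_v$ of Clifford multiplication by $v$ has dimension $8$. The subspaces containing $v$ form smooth quadrics $Q_v=X\cap\PP(\VV_v)$ and $Q'_v=X^\vee\cap\PP(\VV_v^\perp)$. The quadric on $\VV/\VV_v$ dual to $Q'_v$ is an equation of $X$. The intersection $\PP^4_y\cap Q_v$ is a $\PP^3$ if $y\in Q'_v$, and a point otherwise. A length two subscheme of $X$ that lies on no line of $X$ lies on a unique $Q_v$.

\begin{lemma}\label{W}
Let $\kk$ be the function field of either component of $\Fcal_6(\mu)$. The generic frame is realised by a section $Z=X\cap\PP(W)$ defined over $\kk$.
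\end{lemma}

\begin{proof}
The general curve in any nonhyperelliptic component of a holomorphic stratum has maximal gonality \cite[Theorem 1.1]{Bud}, and a curve of genus $7$ without a $\mathfrak g^1_4$ is a linear section of $X$ \cite{Muk}. So $X$ has a finite section of type $\mu$. If $\mu$ is even, both parities occur \cite{KZ}. They give frames in the two components, since the span of the frame meets the ideal of $Z/2$ in dimension $h^0(Z/2)-1$. If some $\mu_i$ is odd, a sign change on that factor of $A_\mu$ exchanges the components. So the open set of Theorem \ref{recon} meets both.

Requiring $\iota(a(p_1))$ to be a fixed vector, we obtain over $\kk$ a torsor under a parabolic subgroup of $\mathrm{PSO}_{10}$ with Levi factor $\mathrm{GL}_5/\{\pm1\}$. The associated central simple algebra has degree $5$ and order dividing $2$, so it splits. By Hilbert's Theorem 90 the torsor is trivial.
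\end{proof}

Put $F=X^\vee\cap\PP(W^\perp)$. Since $Z$ is finite and curvilinear, $\dim W\cap\VV_v\le2$, with equality for only finitely many $[v]$.

\begin{lemma}\label{F}
The scheme $F$ is a geometrically integral, $\kk$-rational fourfold. Its singular points are the finitely many $y$ for which $\PP^4_y$ meets $\PP(W)$.
\end{lemma}

\begin{proof}
By (a), $\dim T_yF=4$ exactly when $\PP^4_y\cap\PP(W)=\emptyset$. Otherwise $\PP^4_y$ contains some $z\in Z$. Then $y$ contains $W$ and the affine tangent space of $X$ at $z$. These span at least a hyperplane, because $Z$ is curvilinear, so $z$ determines $y$. Thus $F$ is a connected four-dimensional local complete intersection with isolated singularities, and so it is integral.

Choose a length two subscheme $Z_2\subset Z$ over $\kk$, and $v$ with $Z_2\subset Q_v$. Let $Q\subset Q_v$ be the section by the polar space of the line $\langle Z_2\rangle$. It is a four-dimensional quadric of rank at least $5$. A $\kk$-rational $\PP^3\subset Q_v$ meets it in at least a line, so $Q$ is $\kk$-rational. Consider
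$$J=\{(x,y):x\in Q,\ y\in\PP^4_x\cap F\}.$$
For $x\in Q$, every $y\in\PP^4_x$ contains $T_xQ_v\supset Z_2$. So the fibres of $J\to Q$ are cut out in $\PP^4_x$ by four linear equations. They are nonempty linear spaces, and a unique component $J_0$ of $J$ dominates $Q$.

The map $J\to F$ is injective outside the preimage of $F\cap Q'_v$. This last set is the intersection of $Q'_v$ with $\PP((W+\VV_v)^\perp)=\PP^3$. It is a surface, since otherwise the dual quadric would be an equation of $X$ vanishing on $W$. The fibre over a point $y$ of this surface is a line, unless $\langle Z_2\rangle$ meets $\PP^4_y$. That happens for finitely many $y$, and then the fibre has dimension at most $3$. So the preimage of $F\cap Q'_v$ has dimension at most $3$. Since $\dim J_0\ge4$, both $J_0\to F$ and $J_0\to Q$ are birational.
\end{proof}

Let $y$ be a smooth point of $F$, and use the coordinates of (a). Then $W$ is the graph of a map $\ell:\overline W\to H^*$, with $\overline W\subset\Lambda^2H$. Put
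$$S=G(2,H)\cap\PP(\overline W),\qquad V=\Ucal^*|_S,\qquad\tau(A)=\ell(A)|_A,$$
where $\Ucal$ is the tautological subbundle on $G(2,H)$. By (a), $Z$ is the zero scheme of $\tau\in H^0(V(1))$.

\begin{lemma}\label{S}
For general $y\in F$, the surface $S$ is a smooth quintic del Pezzo surface, and no point of $Z$ lies on a line of $S$.
\end{lemma}

\begin{proof}
The scheme of lines on $F$ through $y$ is $G(2,H^*)\cap\PP(\overline W^\perp)$. The fourfold $F$ is not a cone, as it spans $\PP^9$ and its tangent spaces have dimension at most $5$. So the lines through a general $y$ avoid the singular points and are free. Since $\omega_F=\Ocal(-2)$, they have trivial normal bundle, and their scheme is finite and reduced. Thus $\PP(\overline W^\perp)$ is transverse to $G(2,H^*)$. The two Grassmannians are projectively dual, so by reflexivity $\PP(\overline W)$ is transverse to $G(2,H)$.

Suppose that some $z\in Z$ lies on a line of $S$ for general $y$. The subspaces on this line contain a common vector $v\in U_y\cap U_z$, and $\dim\overline W\cap(v\wedge H)\ge2$. As $y\in Q'_v$ is general in $F$, we have $W\cap\VV_v=z$. So $W+\VV_v\subset\Lambda^2H\oplus\Lambda^4H$ has dimension $13$. Its image in $\Lambda^2H$ has dimension at most $8$, so it contains $\Lambda^4H$. Hence the plane $\PP((W+\VV_v)^\perp)$ is tangent to $X^\vee$ at $y$. By the first paragraph, $F\cap Q'_v$ is then a pair of distinct lines meeting at $y$.

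It follows that $v$ determines $y$, so $v$ is general in $\PP(U_z)=\PP^4$. But $F_{\rm sm}\cap Q'_v$ is the fibre over $v$ of the smooth variety $\{(y,v):y\in F_{\rm sm},\ v\in\PP(U_y\cap U_z)\}$, a $\PP^1$-bundle over $F_{\rm sm}$. This contradicts generic smoothness.
\end{proof}

The Koszul resolution of $S$ and Bott's theorem show that $H^0(V)=H^*$, that $V$ is rigid, and that $H^*\otimes\overline W^*\to H^0(V(1))$ is onto. So a small deformation of $(V,\tau)$ comes from a small deformation of $W$. The three lemmas now give the following.

\begin{lemma}\label{base}
For each component of $\Fcal_6(\mu)$ there is a family of data $(S,V,\tau,(p_i))$ over a rational base, with $\tau$ of type $\mu$, no $p_i$ on a line, and with the bases of $H^0(-K_S)\subset A_\mu$ in the given component. The family contains all small deformations of type $\mu$ of its general member.
\end{lemma}

It remains to choose $\sigma$. Let $q\in S$ lie on no line, and let $H_q\subset H^0(V)$ be the three-dimensional space of sections vanishing at $q$. It has the following properties.

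\textbf{(V1)} \emph{The space $H_q$ generates $V$ at every other point.} Indeed, a point where it does not is joined to $q$ by a line of $G(2,H)$, hence of $S$.

\textbf{(V2)} \emph{There is an isomorphism $V_q\cong T_qS$ under which $\sigma\mapsto d\sigma(q)$ identifies $H_q$ with $\mathfrak{sl}(T_qS)$.} Indeed, $T_qS\subset\Hom(H_q,V_q)$ has no element of rank one, as it would be tangent to a line. There is only one pencil of $2\times3$ matrices of constant rank two, up to equivalence.

\textbf{(V3)} \emph{A section $\sigma\in H_q$ has a zero scheme of length two, unless $d\sigma(q)$ kills the tangent direction of one of the five conics through $q$.} Indeed, the zero scheme is a linear section of the quadric $G(2,\ker\sigma)$.

For $t\in\PP(T_qS)$, let $\sigma_t\in H_q$ correspond to the nilpotent map with kernel and image $t$. These sections span $H_q$.

For $\nu=(1,1)$ we take a general $q_1\in S$ and a general $\sigma\in H_{q_1}$. For $\nu=(2)$ we take $\sigma_t$ with $(q,t)\in\PP(T_S)$ general. Both parameter spaces are rational over the base of Lemma \ref{base}. In both cases the sections span $H^0(V)$, and $V$ is globally generated, so the conditions at the $p_i$ hold in general. In the second case $\tau(q)\notin t$ for general $t$. So the general triple is admissible, and the family is complete by Lemmas \ref{triples} and \ref{base}.

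For even $\mu$, we have $U'=H^0(-K_S)$ in Remark \ref{parity}, so the two components of $\Fcal_6(\mu)$ give both parities. Theorem \ref{smoothing} now proves Theorem \ref{main} in genus $6$.

\section{Meromorphic Differential Strata in Genus \texorpdfstring{$5$}{5}}

The strata treated in this section are irreducible. We obtain their members by normalising a node or a cusp of a curve $C\in|-2K_S|$ on the quintic del Pezzo surface. The result is connected, because $\omega_C$ has no base points.

\subsection{Strata with $3$ poles}
Let $|\mu|=11$. Apply Lemma \ref{base} to the partition $(\mu,1)$, and write the zero scheme of $\tau$ as $Z\sqcup\{z\}$. By (V2) we may regard $\delta=d\tau(z)$ as an automorphism of $T_zS$.

For $\sigma\in H_z$, put $m=\delta^{-1}d\sigma(z)$. The quadratic term of $\sigma\wedge\tau$ at $z$ is proportional to $x\mapsto\det(mx,x)$. If $m$ has distinct eigenvalues $\lambda_1,\lambda_2$, then $C=\{\sigma\wedge\tau=0\}$ has a node at $z$. Let $f:\widetilde C\to C$ normalise this node. The two points $q_1,q_2$ over $z$ correspond to the eigenvectors, and $\sigma/\tau$ takes the value $\lambda_j$ at $q_j$.

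\textbf{(a)} \emph{Case $\nu=(1,1,1)$.} Consider the pairs $(t,\sigma)$ with $t$ an eigenline of $m$. They form a rank two vector bundle over $\PP(T_zS)$, which is a rational variety. The maps $m$ fill a hyperplane in $\mathrm{End}(T_zS)$, so in general the eigenvalues are distinct and nonzero. By (V3), $\sigma$ has one further zero $q_3$. By (V1), the admissibility conditions hold at the $p_i$. As in Lemma \ref{triples}, $C$ is reduced. The section $\omega=\tau/\sigma$ of $f^*\omega_C=\omega_{\widetilde C}(q_1+q_2)$ has divisor $Z-q_3$. So $\widetilde C$ has type $(\mu,\nu)$.

To see that the family is complete, deform $\widetilde C$, glue $q_1$ to $q_2$, and lift the resulting deformation of $C$ to $S$. Use \eqref{elm} with $f_*\Ocal_{\widetilde C}(q_3)$ in place of $\Ocal_D(P)$. The map onto this sheaf is still surjective at $z$, because $\lambda_1\ne\lambda_2$. We obtain a deformation of $(V,\sigma,\tau)$ in which both sections vanish at the node, as required.

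\textbf{(b)} \emph{Case $\nu=(2,1)$.} We claim that $\delta$ is not a scalar in general. Otherwise $\lambda_2=-\lambda_1$ in case (a). The residues of $\omega$ at $q_1$ and $q_2$ are proportional to $1/\lambda_1$ and $-1/\lambda_2$, so they would be equal on the whole stratum $\PP\Omega_5(\mu,(1,1,1))$. By symmetry all three residues would be equal, hence zero, which is absurd.

Now take $\sigma=\sigma_t$ for general $t\in\PP(T_zS)$. Then $m$ has kernel $t$ and image $\delta^{-1}t\ne t$, so $\lambda_1=0\ne\lambda_2$. By (V3), $z$ is the only zero of $\sigma$. By (V1), the conditions at the $p_i$ hold. For degree reasons, $\tau/\sigma$ has divisor $Z-q_1$ as a section of $\omega_{\widetilde C}(q_1+q_2)$. So $\widetilde C$ has type $(\mu,(2,1))$. Completeness follows as in (a), with $q_1$ in place of $q_3$.

\subsection{Strata with $2$ poles}\label{g5s2}
The case left open in \cite{CR} is $\mu=(1^{10})$. Plane cubics through nine general points give a family, over a rational base, that dominates the moduli of $(E,p_1,\dots,p_9,M)$. Here $E$ has genus one and $M$ is a line bundle of any fixed degree, obtained by twisting $\Ocal_E(1)$ by a multiple of $p_1$.

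Take $\deg M=5$ and define $p_{10}$ by $Z\in|2M|$. By the Buchsbaum--Eisenbud theorem \cite{BE}, $E\subset\PP^4$ is a linear section of $G(2,5)$ over the function field of the base, uniquely up to isomorphism. A general $\PP^5\supset\PP^4$ cuts out a smooth quintic del Pezzo surface $S\supset E$. Choose a general point $x\in S$. This is a unirational parametrisation of the general quadruple $(S,E,Z,x)$.

Let $e$ be the equation of $E$. The curves in $|-2K_S|$ that cut out $Z$ on $E$ have equations $c_0+eh$, with $c_0$ fixed and $h\in H^0(-K_S)$. No anticanonical curve has a triple point at $x$, so $H^0(-K_S)$ maps isomorphically onto the $2$-jets at $x$. Hence for each quadratic form $\kappa$ on $T_xS$ there is a unique such equation with $2$-jet $\kappa$. Take $\kappa=l_1l_2$ if $\nu=(1,1)$, and $\kappa=l^2$ if $\nu=(2)$, with general linear forms.

As $\kappa$ is scaled to infinity, the curve tends to $E+D$, where $D\in|-K_S|$ has tangent cone $\kappa$ at $x$. The curve $D$ is integral, since otherwise it would contain one of the five conics through $x$. It misses $Z$, since the anticanonical curves singular at $x$ have no other base point. So the general curve $C$ is reduced, is smooth along $Z$, and has an ordinary node, respectively cusp, at $x$. Since $Z\in|\omega_C|$, its normalisation at $x$ has type $(\mu,\nu)$. The family is complete because deformations of $C$ lift to $S$. This proves Theorem \ref{main} in genus $5$.

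\section{Meromorphic Differential Strata in Genus \texorpdfstring{$4$}{4}}

\subsection{Strata with $3$ poles}\label{g4s3}
Here $n\le|\mu|=9$ and the stratum is irreducible. Take a general $(E,p_1,\dots,p_n,M)$ with $\deg M=4$, parametrised as in Section \ref{g5s2}, and embed $E$ in $\PP^3$ by $M$. Let $o$ be the point with $Z\sim2M+o$. Choose a general quadric $S\supset E$ and a general plane through $o$. The plane cuts $S$ in a conic $Q$ with the rational point $o$, and $E\cdot Q=o+\mathbf d$ is reduced. Choose general points $q_j\in Q$.

The sections of $\Ocal(3)$ with divisors $Z+\mathbf d$ on $E$ and $P+\mathbf d$ on $Q$ can be scaled to agree at $o$. They then glue, and extend to a curve $C_0\in|\Ocal_S(3)|$. The curve $C_0$ is smooth along $\mathbf d$, and $E+Q$ is smooth along $Z\cup P$. By Bertini's theorem, a general member $C$ of the pencil they span is smooth. On it $Z-P\sim(E-Q)|_C=K_C$.

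The parameter space is unirational. The data have $(n+1)+1+2+r+1=n+r+5$ moduli, which is the dimension of the stratum. They are recovered from $(C,Z,P)$, since $P$ spans the plane. So they dominate the stratum.

\subsection{Strata with $4$ poles}
Now $|\mu|=10$, $S=\PP^1\times\PP^1$ and $L=\Ocal(1,1)$.

\begin{lemma}\label{toric}
A general $Z\subset S$ of type $\mu$ lies on no curve of class $(2,2)$ and has a relation, unique up to a scalar. Let $0\to\Ocal\xrightarrow{\tau}V\otimes L\to I_Z(4,4)\to0$ be the corresponding Serre extension. There is a canonical exact sequence
$$0\to\AA\otimes\Ocal\to\Ecal_1\oplus\Ecal_2\to V\to0,\qquad\dim\AA=2,\quad\Ecal_1\cong\Ocal(1,0)^2,\quad\Ecal_2\cong\Ocal(0,1)^2,$$
in which each map $\AA\otimes\Ocal\to\Ecal_i$ degenerates along two distinct lines disjoint from $Z$.
\end{lemma}

\begin{proof}
Take a divisor $Z$ of type $\mu$ on a curve $\Gamma$ of genus $2$, and a general line bundle $M$ of degree $3$. The pencils $|M|$ and $|K_\Gamma|$ embed $\Gamma$ in $S$ with class $(2,3)$. Then $H^0(I_Z(2,2))=H^0(2M+2K_\Gamma-Z)=0$. The functional killing the quadrics is given by the unique section of $Z-2M-K_\Gamma$. This section does not vanish on $Z$, so the functional is a relation, and $V$ is locally free with $c_2(V)=4$.

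The space $H^0(V(-1,0))=H^0(I_Z(2,3))$ has dimension $2$. The base locus of this pencil consists of $Z$ and the divisor in $|2M+3K_\Gamma-Z|$, which is a general pair of points of $\Gamma$. Put $\Ecal_1=H^0(V(-1,0))\otimes\Ocal(1,0)$. The determinant of $\Ecal_1\to V$ is a form of class $(0,2)$. It is nonzero because $\Gamma$ is irreducible, and it vanishes at those two points. So it defines two distinct lines disjoint from $Z$.

These conditions are open, and the schemes of type $\mu$ on $S$ form an irreducible family. So a general $Z$ satisfies them for both rulings. Define $\Ecal_2$ symmetrically.

The map $\Ecal_1\oplus\Ecal_2\to V$ has a cokernel of finite length $c$. Its kernel $\Kcal$ is a rank two bundle with $c_1=0$ and $c_2=-c$, and it injects into each $\Ecal_i$. Thus $H^0(\Kcal(-1,0))=H^0(\Kcal(0,-1))=0$, and so $H^2(\Kcal)=0$. Since $\chi(\Kcal)=2+c$, the bundle $\Kcal$ has a section, necessarily with isolated zeroes. This forces $c=0$ and $\Kcal\cong\Ocal^2$. Finally, $\Kcal\to\Ecal_1$ degenerates exactly where $\Ecal_2\to V$ does, and vice versa.
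\end{proof}

Choose coordinates so that the four lines are $x=0,\infty$ and $y=0,\infty$, and let $S^\circ$ be their complement. After diagonalising, the two maps are $w\mapsto(l_1(w),xl_2(w))$ and $w\mapsto(l_3(w),yl_4(w))$. The forms $l_i\in\AA^*$ are pairwise independent, because $V$ is locally free. Hence $V\cong\AA\otimes\Ocal$ over $S^\circ$, and the global sections of $V$ are the Laurent polynomials
$$\sigma=a_1x+a_2x^{-1}+a_3y+a_4y^{-1}+a_0,\qquad a_0\in\AA,\quad a_i\in\ell_i,$$
for four distinct lines $\ell_i\subset\AA$. If $a_1,\dots,a_4\ne0$, all zeroes of $\sigma$ lie in $S^\circ$.

Given such a $\sigma$ and a zero $q_1=(x_1,y_1)$, write $\sigma=\phi(x)-\psi(y)$ with $\phi(x_1)=\psi(y_1)=0$. Then $\phi$ and $\psi$ parametrise smooth affine conics through the origin of $\AA$. Their quadratic parts $d_1,d_2$ vanish on $\ell_1\cup\ell_2$ and on $\ell_3\cup\ell_4$. The zero scheme of $\sigma$ is the intersection of the two conics. Conversely, $q_1$ and two such conics determine $\sigma$.

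So these sections, with zero scheme of type $\nu$, are parametrised by $S^\circ\times\Pcal$. Here $\Pcal$ is the variety of schemes $P\subset\AA$ of type $\nu$, with first point $0$, that are intersections of two such conics.

If $\nu$ has an entry $1$, then $P$ is determined by the remaining length three scheme. That scheme can be chosen generally, since a general one lies on a unique conic of each kind. The fourth point of intersection is then distinct from the others. It is enough to check this for $\nu=(3,1)$, where it fails only for the two tangent directions found in the next paragraph. So $\Pcal$ is rational.

If $\nu=(2,2)$ or $(4)$, the pencil through $P$ contains a double line through $0$. The space $\langle d_1,d_2\rangle$ contains exactly two squares $l_+^2,l_-^2$, up to scalars. So the pencil is
$$\langle\, l_\pm^2,\ l_\mp^2+al_\mp+bl_\pm\,\rangle,$$
with $a=0$ exactly when $\nu=(4)$. Thus $\Pcal$ has two components $\Pcal_\pm$, each rational over the field of definition of $l_\pm$.

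\begin{lemma}
A general $\sigma$ in any of these families gives an admissible triple.
\end{lemma}

\begin{proof}
The families are stable under translation by the torus $S^\circ$. The values of $\sigma$ span $\AA$, so a general translate satisfies the conditions at the points $p_i\in S^\circ$. At a multiple zero of $\sigma$, the image of $d\sigma$ is the common tangent direction $w$ of the two conics. It does not change under translation, and it is none of the $\ell_i$. If the condition at this zero failed for all translates, then $\tau\wedge w=0$. The constant section $w$ of $V$ has isolated zeroes, so $\tau$ would be a product of $w$ and a section of $L$. Then $\tau$ would vanish on a curve, which is false.
\end{proof}

For even $\nu$, Remark \ref{parity} attaches to an admissible triple one of the two maximal isotropic subspaces containing $H^0(L)$. This subspace is constant on each family. Call it $U'_\pm$.

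\begin{lemma}\label{split}
We have $U'_+\ne U'_-$.
\end{lemma}

\begin{proof}
Equality is an open and closed condition when $Z$ is deformed in the Hilbert scheme of $S$. So we may assume that $\mu=(1^{10})$ and that equality holds for general $Z$. The family of maximal isotropic subspaces containing $U'_+=U'_-$ is then a well-defined function on an open subset of the irreducible variety $\Fcal_4(\mu)$, hence constant. A sign change on one factor of $A_\mu=\CC^{10}$ preserves $Z\subset\PP^3$ but exchanges the two families. This is a contradiction.
\end{proof}

Now let $\kk=\CC(\Fcal_4(\mu))$. By Lemma \ref{toric}, the generic frame gives a scheme $Z\subset\PP^3$ on a unique quadric $S$, and $(S,Z)$ is geometrically a general pair as above. The rulings of $S$ need not be defined over $\kk$. However, $S$ is $\kk$-rational, as it contains $p_1$. The bundle $V$, the spaces $\AA$ and $\langle d_1,d_2\rangle$, and the correspondence $\sigma\leftrightarrow(q_1,P)$ are symmetric in the two rulings, so they are defined over $\kk$.

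Both maximal isotropic subspaces containing $H^0(L)$ are defined over $\kk$, since they lie in different families. By Lemma \ref{split}, so are $\Pcal_+$ and $\Pcal_-$. We thus obtain families over rational bases, and they are complete by Lemma \ref{triples}. If $\mu$ and $\nu$ are even, the two families have different parities by Lemma \ref{split} and Remark \ref{parity}. This proves Theorem \ref{main} in genus $4$.

\section{Meromorphic Differential Strata in Genus \texorpdfstring{$3$}{3}}

Let $|\nu|=5$ and $|\mu|=9$, so that the stratum is irreducible. Let $(a_0,\dots,a_3)$ be the generic frame over $\kk=\CC(\Fcal_4(\mu))$. Its first three members give a general scheme $Z\subset\PP^2$ of type $\mu$ with a general relation. This scheme lies on a unique cubic $E$, which is smooth, as one sees by starting from a general divisor of type $\mu$ on a smooth cubic.

By Serre duality the relation is $a\mapsto\Res_Z(au\eta)$. Here $\eta$ is a holomorphic form on $E$, and $u$ is a meromorphic section of $\Ocal_E(-2)$ with divisor $R-Z$. The divisor $R$ consists of three noncollinear points outside $Z$.

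Apply \eqref{elm} to $(E,u^{-1})$ and twist by $\Ocal(1)$. We get a bundle $V$ with $c_1=3$ and $c_2=5$, and sections $s_0\in H^0(V(-1))$ and $\tau\in H^0(V(1))$ vanishing on $R$ and $Z$. Every small deformation of $(V,\tau)$ of type $\mu$ arises in this way, because $H^0(V(-1))=H^0(I_Z(3))$.

Write $R=\operatorname{Spec}B$, with $B=\kk[\theta]/(f)$ for a monic cubic $f$ with roots $t_i$. Identify $\PP^2$ with $\PP(B)$ so that $R$ consists of the three coordinate points. We have an extension $0\to\Ocal(1)\to V\to I_R(2)\to0$, and $I_R(2)$ is the cokernel of $(x,\theta x):\Ocal(-1)^2\to B\otimes\Ocal$. The extension is determined by its local classes at $R$. Hence, for some unit $e\in B$,
\begin{equation}\label{pres}
V=\operatorname{coker}\left(\begin{pmatrix}x&\theta x\\0&-\Tr(ex^2)\end{pmatrix}:\Ocal(-1)^2\to(B\otimes\Ocal)\oplus\Ocal(1)\right),\qquad s_0=(0,1).
\end{equation}

A section of $V$ is a pair $\sigma=(\beta,m)$, with $\beta\in B$ and $m$ a linear form. If $\beta$ is a unit, its zero scheme lies on the smooth conic $t\mapsto\beta/(t-\theta)$. There it is defined by the quintic $\Pi$ given by
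$$\frac{\Pi(t)}{f(t)^2}=\Tr\frac{e\beta^2}{(t-\theta)^2}-m\Big(\frac{\beta}{t-\theta}\Big).$$
Put $b=\beta f'(\theta)$. By partial fractions, these sections correspond bijectively to the pairs $(\Pi,b)$ with $b\in B^\times$ and
\begin{equation}\label{quintic}
\Pi(\theta)=eb^2.
\end{equation}
Let $\mathfrak c_e$ be the smooth conic $\Tr(eb^2/f'(\theta))=0$. By Euler's formula, it consists of those $b$ for which $eb^2\in\langle1,\theta\rangle$.

\begin{lemma}
The conic $\mathfrak c_e$ has a $\kk$-point.
\end{lemma}

\begin{proof}
By the residue theorem and a dimension count, $\langle a_0,a_1,a_2\rangle^\perp=H^0(\Ocal_E(1)(R))$. So $a_3$ lies in this space, and $b=(a_3u)|_R$ is a nonzero element of $H^0(\Ocal_R(-1))=B$. Since $a_3$ is isotropic,
$$0=\Res_Z(a_3^2u\eta)=-\Res_R(b^2u^{-1}\eta).$$
Now $u^{-1}=\tau/s_0$, and $\eta$ is the Poincar\'e residue associated with the equation $s_0\wedge\tau$. So the residue at the $i$-th point of $R$ is $b_i^2/\det(ds_0)$, up to a common constant. From \eqref{pres} one finds $\det(ds_0)=-f'(t_i)/e_i$ there. Hence $b\in\mathfrak c_e$.
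\end{proof}

The conic $\mathfrak c_1$ contains the point $1$, so both conics are $\kk$-rational. Renumber the poles so that $\nu_1$ is odd. Choose $b_1$ in the cone over $\mathfrak c_e$, and $b_2,\dots,b_r$ in the cone over $\mathfrak c_1$. Define linear polynomials by $l_1(\theta)=eb_1^2$ and $l_j(\theta)=b_j^2$ for $j>1$. Then
$$\Pi=\prod l_j^{\nu_j},\qquad b=e^{(\nu_1-1)/2}\prod b_j^{\nu_j}$$
satisfy \eqref{quintic}. Over $\bar\kk$ every solution of type $\nu$ is obtained in this way, since signs can be absorbed in $b_1$. By Lemma \ref{triples} and Theorem \ref{smoothing}, the next lemma completes the proof in genus $3$.

\begin{lemma}
The general triple of this family is admissible.
\end{lemma}

\begin{proof}
It is an open condition that $Z\cap P=\emptyset$ and that the curve is smooth along $Z\cup P$. So we may specialise to $\Pi=(t-q)^5$. Over $\bar\kk$, rescale the coordinates so that $e=1$. On the irreducible curve $y_i^2=t_i-q$, the sections are
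$$\beta_i=y_i^5/f'(t_i),\qquad m_i=\beta_i(c_i-5y_i^{-2}),$$
with constants $c_i$. The six functions $y_i^5,y_i^3$ are linearly independent, so these sections span $H^0(V)$. As $V$ is globally generated, the conditions at the $p_i$ hold in general.

The zero of $\sigma$ is the point with coordinates $y_i^3/f'(t_i)$. It traces an irreducible sextic $\Sigma$, the birational image of the conic $\sum y_i^2/f'(t_i)=0$. Suppose that $\tau$ lies in $\im d\sigma$ all along $\Sigma$. The sign changes $\gamma$ of the coordinates act on $V$ and permute our sections, so $\gamma^*\tau$ has the same property. The quintic $\tau\wedge\gamma^*\tau$ vanishes on $\Sigma$, hence identically. As $\tau$ has isolated zeroes, $\gamma^*\tau$ is a constant multiple of $\tau$. So $Z$ and $E$ are invariant under all sign changes. But an invariant cubic contains a coordinate line, whereas $E$ is smooth.
\end{proof}

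\section{Meromorphic Differential Strata in Genus \texorpdfstring{$2$}{2}}

Let $s=|\nu|\in\{6,7\}$, and let $(m_i)$ be the concatenation of $\mu$ and $\nu$. Then $\sum m_i=2s+2$, so $k$ is even. For pairwise independent binary linear forms $l_i$, write
$$\prod l_i^{m_i}=G^2R,\qquad R=\prod_{m_i\text{ odd}}l_i.$$
Consider binary forms $A,B,f$ of degrees $s+1$, $s-2$ and $6$ with
\begin{equation}\label{pell}
A^2-B^2f=G^2R.
\end{equation}
Assume that $B$ is squarefree and prime to all the $l_i$, and that $A$ is prime to $G$. Then $f$ has no multiple root at any $l_i$. The curve $y^2=f$, with the differential $(A+By)\,dx/(y\prod_{\rm poles}l_j^{\nu_j})$, has type $(\mu,\nu)$. All its small deformations of type $(\mu,\nu)$ have the same form. Since $B\ne0$, it does not lie in a hyperelliptic component.

\subsection{The unirational strata}
Let $D$ be the curve $w^2=R$. A solution of \eqref{pell} amounts to a divisor $\bfrak$ on $D$ that maps isomorphically onto $\{B=0\}$, together with a form $A$ such that $A\equiv Gw$ along $2\bfrak$. Put
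$$\lambda(h)=\Res_\bfrak\big(hw\,dx/B^2\big).$$
Suppose that $hw$ has degree $d\le2s-5$. By duality on $\PP^1$, it is congruent along $2\bfrak$ to a binary form exactly when $\lambda(hh')=0$ for all $h'$ of degree $2s-6-d$. That form is then unique. So $A$ always exists if $s=6$, and it exists for $s=7$ exactly when $\lambda(G)=0$.

We choose the $l_i$ and $\bfrak$ generally, with two provisos. If $k=0$, then $D$ is a pair of lines, and we put either one or two of the four points of $\bfrak$ on the second line. If $s=7$, we renumber so that $m_1=2$ and write $G=(x-x_1)G_1$. The condition $\lambda(G)=0$ then determines $x_1=\lambda(xG_1)/\lambda(G_1)$.

\begin{lemma}\label{g2}
These choices give solutions of \eqref{pell} that satisfy the coprimality assumptions.
\end{lemma}

\begin{proof}
Take $x=0$ to be a general point. Let two points of $\bfrak$ lie over $x=\pm\varepsilon$, on opposite sheets. Near the first one, write $hw/B^2=(h_0+h_1x+h_2x^2+\cdots)/(x^2-\varepsilon^2)^2$. Then
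$$\lambda(h)=-\frac{h_0}{2\varepsilon^3}+\frac{h_2}{2\varepsilon}+O(1).$$
For $s=6$, a factor $l_i$ of $G$ divides $A$ only if $\lambda(G/l_i)=0$. This is false for small $\varepsilon$.

For $s=7$ we get $x_1=O(\varepsilon^2)$, so $x_1$ is not a root of $B$ or of another $l_i$. The form $l_1$ does not divide $A$, since $\lambda(G_1)\ne0$. No factor $l_i$ of $G_1$ divides $A$, since $\lambda(x(x-x_1)G_1/l_i)$ has order exactly $\varepsilon^{-1}$.
\end{proof}

We obtain one complete family if $k>0$, and two if $k=0$. The latter dominate different components, because the distribution of $\bfrak$ is determined by the pointed curve. By Boissy's classification, all nonhyperelliptic components are dominated.

If $k=0$, the parameter spaces are rational. Let $2\le k\le8$. Choose each factor of $R$ so that its values at $0$, $1$ and $\infty$ are squares. This is a choice of a point on the cone over a smooth conic. It gives a unirational parametrisation of $D$ with ordered branch points and three general points $y_1,y_2,y_3$. Let $y_0$ be a ramification point. As $D$ has genus at most $3$, a general member $\bfrak$ of $|y_1+y_2+y_3+(s-5)y_0|$ is a general divisor of degree $s-2$. The remaining $l_i$ are free, apart from $l_1$ when $s=7$. This finishes the proof of Theorem \ref{main}.

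\subsection{Proof of Theorem \ref{sharp}}
Let $s=6$ and $k\ge10$. Then $B$ is a binary quartic, with invariants $I$ and $J$ of degrees $2$ and $3$. Let $x_1,\dots,x_k$ be the roots of $R$. Let $Y$ be the double cover of the birational quotient $(\PP^4\times(\PP^1)^k)/\mathrm{PGL}_2$ defined by
$$v^2=B(x_1)\cdots B(x_k).$$
By \eqref{pell}, the resultant of $B$ and $A$, divided by the resultant of $B$ and $G$, is such a square root. So the stratum, which is irreducible, maps to $Y$. The map is dominant by Lemma \ref{g2}. We construct a nonzero bicanonical form on a smooth projective model of $Y$ on which $j(B)$ is a morphism.

Let $\Omega$ be the contraction of the standard volume form of $\CC^5\times(\CC^2)^k$ with the Euler fields of the factors and with a basis of $\mathfrak{sl}_2$. Then $\Omega/v$ has degree $5-k/2$ in $B$ and degree $0$ in each $x_i$. Hence
$$\Theta=I^{k/2-5}(\Omega/v)^{\otimes2}$$
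is a rational bicanonical form on $Y$.

Consider the smooth variety $\widehat Y$ of tuples $(t,z_1,\dots,z_k)$, where $t\ne\pm2$ and each $z_i=(x_i,y_i)$ lies on the complete genus one curve $y^2=x^4+tx^2+1$. It maps to $Y$ by $v=\prod y_i$. Up to a constant, $\Theta$ pulls back to the regular form
$$(t^2+12)^{k/2-5}\Big((t^2-4)\,dt\wedge\frac{dx_1}{y_1}\wedge\dots\wedge\frac{dx_k}{y_k}\Big)^{\otimes2}.$$

Near a finite value of $j$, a proper model of $Y$ is the quotient of a neighbourhood of a fibre of $\widehat Y$ by a finite group. A nontrivial element of this group either acts nontrivially on $\PP^1$, or changes the sign of a positive even number of the $y_i$. In the first case it acts nontrivially on all $k$ factors of the fibre, so at a fixed point its age is at least $k/6$. In the second case its age is at least $1$. By the Reid--Tai criterion \cite{Tai}, $\Theta$ is regular over $j\ne\infty$ on any smooth model.

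Near $j=\infty$, consider the rational top form $\eta=(J/I)^{k/2-5}\,\Omega/v$ on $Y$. The invariants $I$ and $J$ do not vanish at $t=2$, and the integral of $|dx/y|^2$ over the curve grows only logarithmically as $t\to2$. So $\eta$ is square integrable over a neighbourhood of $j=\infty$, and therefore regular there. Then $\Theta=(I^3/J^2)^{k/2-5}\eta^{\otimes2}$ is regular there too.

Thus $Y$ has nonnegative Kodaira dimension, and Theorem \ref{sharp} follows. \qed

\end{document}
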